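\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\P{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\calo{\mathcal O}
\newcommand\call{\mathcal L}
\newcommand\cali{\mathcal I}
\newcommand\calf{\mathcal F}
\newcommand\alphahat{\widehat\alpha}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Surfaces singular along at most seven general lines in $\P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of every linear system of surfaces in $\P^3$ with
assigned multiplicities along at most six general lines. For seven general
lines we show that exactly seven irreducible surfaces violate the Nagata type
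inequality, and that the Seshadri constant is $29/122$.

It follows that the Waldschmidt constant of seven general lines is $21/5$, as
predicted by Dumnicki, Harbourne, Ro\'e, Szemberg and Tutaj-Gasi\'nska.
\end{abstract}

\subjclass[2020]{14C20, 14E05, 14E30}
\maketitle

\section{Introduction}

Interpolation at general points of the plane is organized around two
statements. Nagata's inequality bounds the degree of a curve in terms of its
multiplicities; a proof was announced by OpenAI in 2026, see \cite{Ito}.
The SHGH Conjecture predicts the dimension of every linear system. In $\P^3$,
a complete dimension formula for at most eight general points is due to
De Volder and Laface \cite{DL}.

Both questions make sense for general lines in $\P^3$. Hartshorne and
Hirschowitz \cite{HH} proved that reduced general lines impose the expected
number of conditions in every degree. For $s$ multiple lines the role of
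$\sqrt s$ is played by the largest real root $e_s$ of $t^3-3st+2s$, which is
an upper bound for the Waldschmidt constant \cite{GHVT,DHST}. The effective
cones for $s\le5$ were found by Dumitrescu, Postinghel and Urbinati \cite{DPU}.

The work closest to ours is that of Dumnicki, Harbourne, Ro\'e, Szemberg and
Tutaj-Gasi\'nska \cite{DHRST}. They posed the problem of classifying special
systems, constructed four unexpected surfaces, and computed the Waldschmidt
constant of six lines. One of their surfaces is a duodecic of general type,
triple along six lines and double along a seventh. It bounds the Waldschmidt
constant of seven lines from above by $21/5<e_7=4.20350\ldots$, and they
predicted equality. The best earlier lower bound that we know is $3.837$
\cite{DFST}.

Here we solve the classification problem for at most six lines
(Theorem~\ref{thm:six}) and prove a strong form of the prediction for seven
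lines (Theorem~\ref{thm:seven}). We do not settle the further conjecture of
\cite{DHRST} that the Waldschmidt constant is $e_s$ for every $s\ge8$.

\section{Notation and basic properties}

We work over $\C$. The word \emph{general} refers to a dense Zariski open set
of configurations, which never depends on degrees or multiplicities.
We write $\call_d(m_1,\dots,m_s)$ for the vector space of forms of degree $d$
vanishing to order at least $m_i$ along general lines $l_1,\dots,l_s$.
Exponents indicate repeated multiplicities.

On the blowup of $\P^3$ along the lines, let $H$ be the pullback of a plane,
let $E_i$ be the exceptional divisors, and put $\E=\sum E_i$. The divisor class
$dH-\sum m_iE_i$ is written $(d;m_1,\dots,m_s)$. A curve $\gamma$ has class
$[\delta;\mu_1,\dots,\mu_s]$ if $H\cdot\gamma=\delta$ and
$E_i\cdot\gamma=\mu_i$. Since $HE_i^2=-1$ and $E_i^3=-2$,
\begin{equation}\label{eq:int}
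(d;m_i)\cdot(d';m_i')=\Big[dd'-\sum m_im_i';\ dm_i'+d'm_i-2m_im_i'\Big].
\end{equation}
The Euler characteristic of $L=(d;m_1,\dots,m_s)$ is the polynomial
\[
v(L)=\binom{d+3}3-\frac16\sum m_i(m_i+1)(3d+5-2m_i).
\]
For $d\ge m_i\ge0$ this is the virtual dimension of the system. The system is
\emph{special} if its dimension exceeds $\max\{v(L),0\}$.

We use the following classical description of six lines. It is due to Todd
\cite{Todd}; see also \cite{Vaz} and \cite[Sections 4.2 and 5]{DHRST}.

\begin{theorem}[Todd]\label{thm:todd}
Let $X$ be the blowup of six general lines and $M=-K_X=4H-\E$.
\begin{enumerate}
\item $|M|$ is base point free, $h^0(M)=5$, and the associated morphism
$\varphi$ maps $X$ birationally onto a quartic $Y\subset\P^4$.
\item $\varphi$ contracts $36$ curves to $36$ nodes of $Y$ and is an
isomorphism elsewhere. These are the $30$ transversals to four of the lines,
of class $[1;1^4,0^2]$ up to permutation, and the $6$ twisted cubics having all
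six lines as chords, of class $[3;2^6]$.
\item Flopping all $36$ curves gives the blowup of $\P^3$ along another six
general lines, with $H'=5M-H$ and $E_i'=3M-E_i$.
\end{enumerate}
\end{theorem}

We call these $36$ curves the \emph{flopping curves}.

\section{Sources of speciality}

For six lines, consider the following surfaces $S$, each swept out by a
one-parameter family of rational curves $\gamma$, together with those obtained
by permuting the lines.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|c|c}
 & S & \gamma & \text{families} & M^2\cdot S\\ \hline
1 & (0;-1,0^5) & [0;-1,0^5] & 6 & 6\\
2 & (2;1^3,0^3) & [1;1^3,0^3] & 20 & 2\\
3 & (8;6,1^5) & [2;2,1^5] & 6 & 14\\ \hline
4 & (12;4,3^5) & [5;4,3^5] & 6 & 6\\
5 & (2;0^3,1^3) & [4;2^3,3^3] & 20 & 2\\
6 & (20;1,6^5) & [3;1,2^5] & 6 & 14
\end{array}
\]
Row 1 is $E_1$ with its fibers. Row 2 is the quadric through three lines,
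ruled by their transversals. In row 3, $\gamma$ is the conic through the five
points in which a plane containing $l_1$ meets the other lines. The octic
exists by a count of conditions and contains these conics. Any further
component would be a plane through $l_1$, which is impossible because
$\call_7(5,1^5)=0$ \cite[Section 4.4]{DHRST}. Rows 4--6 are obtained from rows
1--3 by Theorem~\ref{thm:todd}(3). In every row $M\cdot\gamma=1$ and
$S\cdot\gamma=-1$.

Call a class $L$ \emph{standard} if $L\cdot\gamma\ge0$ for all $64$ families.
If $L\cdot\gamma<0$, then every section of $L$ vanishes on $S$, so
$h^0(L)=h^0(L-S)$. Each such subtraction lowers
$M^2\cdot L=10d-6\sum m_i$ by at least $2$. After finitely many steps,
therefore, either this number is negative and $h^0(L)=0$, or we reach a
standard class. So the following theorem gives the dimension of every system
with at most six lines.

\begin{theorem}\label{thm:six}
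Let $L$ be a standard class for six general lines. For each flopping curve
$\tau$ put $k_\tau=\max\{0,-L\cdot\tau\}$. Then
\[
h^0(L)=v(L)+\sum_\tau\binom{k_\tau+1}3 .
\]
Moreover, $h^0(L)\ge2$ unless $L=0$.
\end{theorem}

\begin{example}
The class $(10;3^4,0^2)$ is standard, with $v=54$. Two transversals have
$k_\tau=2$, so $h^0=56$. The class $(19;5^6)$ is standard, with $v=-20$. The six
cubics have $k_\tau=3$ and the transversals have $k_\tau=1$, so $h^0=4$.
Both values agree with \cite{DHRST}.
\end{example}

\begin{corollary}\label{cor:list}
For at most six general lines, the only special systems of dimension $1$ whose
member is reduced and irreducible are $\call_{12}(4,3^5)$ and
$\call_{20}(6^5,1)$.
\end{corollary}

With seven lines a new source of speciality appears. Let $D_i$ be the duodecic
of \cite{DHRST} which is double along $l_i$ and triple along the other six
lines. We recall its construction in subsection~\ref{sec:duodecic}.

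\begin{theorem}\label{thm:seven}
Let $l_1,\dots,l_7$ be general lines in $\P^3$.
\begin{itemize}
\item[A)] The class $tH-\E$ is nef if and only if $t\ge122/29$.
\item[B)] Every irreducible surface other than $D_i$, of degree $d$ and with
multiplicities $m_1,\dots,m_7$ along the lines, satisfies
\[
221\,d\ \ge\ 135(m_1+\dots+m_7)-16\,m_i .
\]
\item[C)] Every irreducible surface other than $D_1,\dots,D_7$ satisfies the
Nagata type inequality
\[
d>e_7\cdot\frac{m_1+\dots+m_7}{7}.
\]
\end{itemize}
\end{theorem}

These results are proved in sections \ref{sec:six} and \ref{sec:seven}.

\section{Todd's quartic and six lines}\label{sec:six}

\subsection{Lines on the quartic}

\begin{lemma}\label{lem:lines}
The variety of lines on $Y$ has dimension at most $1$.
\end{lemma}

\begin{proof}
Otherwise $Y$ contains a plane or is covered by lines. Every surface in $Y$ has
even degree $M^2\cdot S=10d-6\sum m_i$, so there are no planes. A covering
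family of lines would lift to a covering family of rational curves on $X$ with
$-K_X\cdot\gamma=1$. But the general member of a covering family is free, so it
has $-K_X\cdot\gamma\ge2$.
\end{proof}

\begin{proposition}\label{pro:64}
Every line on $Y$ belongs to the image of one of the $64$ families in the
table. The general line of each family avoids the nodes.
\end{proposition}

\begin{proof}
We begin with the second claim. By Theorem~\ref{thm:todd}(3) it suffices to
treat rows 1--3. There the curves $\gamma$ are the fibers of a morphism
$S\to\P^1$, so we must exclude a flopping curve $\tau\subset S$ dominating
$\P^1$. No flopping curve lies in $E_1$.

A twisted cubic together with six chords varies in an irreducible family. So
when $\tau$ is a cubic, we may regard the $l_i$ as general chords of $\tau$.

In row 2, a line on the quadric which is not a fiber misses $l_1,l_2,l_3$, so it
cannot meet four of the lines. Also, no quadric contains a twisted cubic and
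three general chords, since each chord imposes a new condition on the net of
quadrics through the cubic.

In row 3, $\tau$ is a cubic or, after renumbering, a transversal to
$l_2,\dots,l_5$. A general plane $\Pi\supset l_1$ meets $l_j$ in a point $p_j$
and meets $\tau$ in one point $y$ off $l_1$. No three of $p_2,\dots,p_5$ are
collinear, and $y$ is none of them. We can move $l_6$, among the chords of
$\tau$ if $\tau$ is a cubic, so that $p_6$ is a general point of $\Pi$. Then
$\gamma$ is a general conic through $p_2,\dots,p_5$, and it misses $y$.
This proves the second claim.

The scheme of lines on $Y$ is the zero scheme of a section of the rank $5$
bundle $\Sym^4\mathcal U^*$ on the six-dimensional Grassmannian of lines in
$\P^4$, where $\mathcal U$ is the tautological bundle. By
Lemma~\ref{lem:lines} it has pure dimension $1$. Its Pl\"ucker degree is
therefore $c_5(\Sym^4\mathcal U^*)\,c_1(\mathcal U^*)=320$, as for a general
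quartic. Our families give $64$ distinct components. The Pl\"ucker degree of
each is at least the degree $M^2\cdot S$ of the surface it sweeps out. Since
\[
2\,(6\cdot6+20\cdot2+6\cdot14)=320,
\]
there is no other component.
\end{proof}

\subsection{Flops}
For a class $L$, let $X^+$ be obtained from $X$ by flopping the curves $\tau$
with $L\cdot\tau<0$, and let $L^+$ be the transform of $L$. The threefold $X^+$
is smooth. It is projective, because the transform of $L$ plus a small ample
class is ample over $Y$. Its anticanonical class, still denoted by $M$, is nef
and big.

\begin{proposition}\label{pro:nef}
If $L$ is standard, then $L^+$ is nef.
\end{proposition}

\begin{proof}
The cone of curves of $X^+$ is polyhedral and spanned by curves. By
construction $L^+$ is nonnegative on the curves of $M$-degree zero. Consider
an extremal ray of positive $M$-degree. The Picard number is $7$, so by Mori's
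classification \cite[Theorems 3.3 and 3.5]{Mori} one of the following holds.
\begin{itemize}
\item[(a)] The ray contains infinitely many irreducible curves of $M$-degree
$1$.
\item[(b)] The ray contracts a divisor $S\cong\P^2$ with normal bundle
$\calo(-1)$.
\item[(c)] The ray defines a conic bundle $f:X^+\to B$ without singular fibers.
\end{itemize}

In case (a) the curves map to lines on $Y$. By Proposition~\ref{pro:64}, one of
them avoids the nodes and is the transform of a curve $\gamma$ of the table.
Hence $L^+$ is nonnegative on the ray.

In case (b) we have $M^2S=4$ and $MS^2=-2$. These numbers are computed on a
general hyperplane section of $Y$, so flops do not change them. For
$S=(d;m_i)$ they give
\[
5d-3\sum m_i=2,\qquad 2d^2-d\sum m_i-\sum m_i^2=-1 .
\]
The first equation says that $d\equiv\sum m_i \pmod 2$, and the second that
$(d+1)\sum m_i$ is odd. So (b) does not occur.

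In case (c) the curves of the ray cover $X^+$, so effective classes are
nonnegative on it. This already proves the proposition for effective $L$.
A prime divisor not listed in the table is standard. It is therefore nef on
some flop, and by the base point free theorem a multiple of it moves.

Now we can exclude (c). The surface $B$ is smooth and rational of Picard
number $6$, so it contains a $(-1)$-curve $e$. No multiple of the prime divisor
$f^*e$ moves, so $f^*e$ is listed in the table. But
$M^2\cdot f^*e=-4K_B\cdot e=4$, and this value does not appear there.
\end{proof}

\subsection{The dimension formula}

\begin{proof}[Proof of Theorem \ref{thm:six}]
By Proposition~\ref{pro:nef} the class $L^+-K_{X^+}$ is nef and big.
Kawamata--Viehweg vanishing gives $h^0(L)=h^0(L^+)=\chi(L^+)$.

We compare Euler characteristics as is done for lines through two points in
\cite{DL}. Blow up the flopped curves, with exceptional divisors
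$G_\tau\cong\P^1\times\P^1$. The pullback of $L^+$ is $L-\sum k_\tau G_\tau$,
and $L-jG_\tau$ restricts to $\calo(j-k_\tau,j)$ on $G_\tau$. Hence
\[
\chi(L^+)-v(L)=-\sum_\tau\sum_{j=0}^{k_\tau-1}(j-k_\tau+1)(j+1)
=\sum_\tau\binom{k_\tau+1}3 .
\]

For the last claim, Riemann--Roch gives
\[
\chi(L^+)=1+\tfrac1{12}L^+(L^++M)(2L^++M)+\tfrac1{12}c_2(X^+)\cdot L^+ .
\]
On a smooth projective threefold with nef anticanonical class, $c_2$ is
nonnegative on nef divisors \cite{Ou}. So all terms are nonnegative, and $L$ is
effective. If $L\ne0$ then $M^2L>0$, since $\varphi$ contracts no divisor.
Thus $\chi(L^+)>1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
Let $L$ be the class of such a system and $S$ the strict transform of its
member. Since $h^0(S)=1$, the class $S$ is not standard, so $S$ appears in rows
2--6. Write $L=S+\sum a_iE_i$, where $a_i\ge0$ is at most the multiplicity of
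the surface along $l_i$.

The class $L$ is not standard either. It is nonnegative on row 1, so it is
negative on a family $\gamma$ sweeping out $S$. In the table,
$E_i\cdot\gamma>0$ whenever the surface contains $l_i$. As $S\cdot\gamma=-1$,
all $a_i$ vanish. Finally, the quadric and the octic have $v=1$, while the
surfaces in rows 4 and 6 have $v=-5$ and $v=-105$.
\end{proof}

\section{The seven duodecics}\label{sec:seven}

Let $W$ be the blowup of seven general lines. On $W$ consider the classes
\[
M_i=4H-\E+E_i,\qquad A_i=2M_i-E_i,\qquad D_i=3M_i-2E_i .
\]
From \eqref{eq:int} we get $D_6\cdot D_7=[87;54^5,48^2]$ and
$A_7\cdot D_7=[58;36^6,24]$, and
\begin{equation}\label{eq:numbers}
A_7^2D_7=8,\qquad M_7A_7D_7=16,\qquad M_7^2D_7=12,\qquad A_7D_6D_7=12 .
\end{equation}

\subsection{The duodecic as a double plane}\label{sec:duodecic}
Let $\varphi:X\to Y$ be defined by $l_1,\dots,l_6$. The line $l_7$ misses the
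flopping curves, and no quartic contains all seven lines \cite{HH}. So
$R=\varphi(l_7)$ is a rational normal quartic in the smooth locus of $Y$.
Tangent lines of $R$ will count as chords.

\begin{lemma}\label{lem:chords}
No chord of $R$ lies on $Y$ or passes through a node.
\end{lemma}

\begin{proof}
Let $U\subset\P^3$ be the complement of $l_1,\dots,l_6$ and the flopping
curves. Call a subscheme $\xi\subset U$ of length two \emph{bad} if the line
spanned by $\varphi(\xi)$ lies on $Y$ or contains a node. By
Lemma~\ref{lem:lines}, lines on $Y$ give a family of bad schemes of dimension
at most $1+2$. The other lines through nodes form a three-dimensional family,
and each gives finitely many bad schemes. Each $\xi$ lies on a unique line of
$\P^3$, and lines depend on four parameters. So a general $l_7$ contains no bad
scheme.
\end{proof}

Let $h$ and $e$ be the hyperplane class and the exceptional divisor on the
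blowup of $\P^4$ along $R$. We recall some standard facts about the strict
transform $T$ of the chordal cubic of $R$; see \cite{Ber}. It has class
$3h-2e$. It is a $\P^1$-bundle over $\Sym^2l_7\cong\P^2$, whose fibers are the
strict transforms of the chords. The restriction of $2h-e$ to $T$ is the
pullback of $\calo_{\P^2}(2)$.

The map $\varphi$ lifts to a morphism from $W$ to this blowup, under which $h$
and $e$ pull back to $M_7$ and $E_7$. Following \cite[Section 5.1]{DHRST}, the
divisor $D_7$ is the pullback of $T$. It comes with a morphism
$\kappa_7:D_7\to\Sym^2l_7$ such that $A_7|_{D_7}=\kappa_7^*\calo(2)$.
We define $D_i$ and $\kappa_i$ in the same way for every $i$.

\begin{proposition}\label{pro:double}
The divisor $D_7$ is prime. The restriction of $A_7$ to $D_7$ is ample, and the
restriction of $4A_7-M_7$ is nef.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chords}, $D_7$ embeds in $T$ and contains no fiber. So
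$\kappa_7$ is finite and $A_7|_{D_7}$ is ample. Since $A_7^2D_7=8$, the degree
of $\kappa_7$ is $2$.

If $D_7$ were not prime, it would be the sum of two prime divisors, possibly
equal, each mapping isomorphically onto $\P^2$. Then $M_7^2D_7=12$ would be a
sum of two squares, which it is not.

Let $\iota$ be the covering involution on the normalization of $D_7$. The class
$M_7+\iota^*M_7$ is the pullback of a line bundle on $\P^2$ of degree
$M_7\cdot\kappa_7^*\calo(1)$, which is $8$ by \eqref{eq:numbers}. Hence
$4A_7-M_7$ pulls back to $\iota^*M_7$, and this is nef.
\end{proof}

\subsection{Elliptic quintics with five trisecants}
We will parametrize $D_6\cap D_7$ by elliptic curves attached to
$l_1,\dots,l_5$. The blowup of five lines has anticanonical degree $14$, and
the construction is modeled on the rank two bundle of Gushel and Mukai on
prime Fano threefolds of that degree \cite{Muk}.

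Let $G$ be the Grassmannian of lines in $\P^3$. Five general lines are
isotropic for a symplectic form $\omega$ on $\C^4$, unique up to scale. Let $N$
be the associated null correlation bundle, defined by
\[
0\to\calo\xrightarrow{\ \omega\ }\Omega_{\P^3}(2)\to N(1)\to0 .
\]
This sequence gives $c_1(N(2))=4$, $c_2(N(2))=5$ and
\[
h^0(N)=h^1(N(-2))=0,\qquad h^0(N(1))=5,\qquad h^0(N(2))=16 .
\]
It also shows that $N(1)$ is globally generated and that $h^0(N|_\Pi)=1$ for
every plane $\Pi$. On a line $l$ which is not isotropic, $N$ is trivial. On an
isotropic line, $N(1)|_l\cong\calo(2)\oplus\calo$. The resulting functional on
$H^0(N(1))=\bigwedge^2(\C^4)^*/\langle\omega\rangle$, given by the quotient
$\calo$, is evaluation of a $2$-form on $l$.

For a nonzero $u\in H^0(N(2))$ let $Z(u)$ be its zero scheme. Let
$B(u)\subset G$ be the set of lines containing a length two subscheme of
$Z(u)$. Call $u$ a \emph{product} if it is a linear form times a section of
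$N(1)$.

\begin{lemma}\label{lem:bisecants}
If $u$ is not a product, then $Z(u)$ is a connected curve of degree $5$ and
$\dim B(u)\le2$.
\end{lemma}

\begin{proof}
Since $h^0(N)=0$, the section $u$ vanishes on no surface. So $Z(u)$ is a curve
of degree $5$. It is connected by the Koszul resolution and $h^1(N(-2))=0$.

Suppose that $u$ vanishes to order at least two along a component $l$. Then $l$
has multiplicity at least $4$ in $Z(u)$, so it is a line. Restriction to a plane
$\Pi\supset l$ gives
\begin{align*}
h^0(N(1)\otimes\cali_l)&\le h^0(N)+h^0(N|_\Pi)=1,\\
h^0(N(2)\otimes\cali_l^2)&\le h^0(N(1)\otimes\cali_l)+h^0(N|_\Pi)\le2 .
\end{align*}
As $h^0(N(1)|_l)=4$, some nonzero section of $N(1)$ vanishes on $l$. Its
products with the linear forms vanishing on $l$ then fill
$H^0(N(2)\otimes\cali_l^2)$. So $u$ is a product, a contradiction.

Thus the tangent spaces of $Z(u)$ have dimension at most $2$ outside a finite
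set. The length two subschemes of $Z(u)$ therefore form a family of dimension
at most $2$.
\end{proof}

Using the quotients $N(2)|_{l_i}\to\calo_{l_i}(1)$, put
\[
\calf=\ker\Big(N(2)\to\bigoplus_{i=1}^5\calo_{l_i}(1)\Big),
\qquad V=H^0(\calf).
\]
Then $\dim V\ge16-10=6$.

\begin{lemma}\label{lem:V}
\begin{enumerate}
\item The products in $\P(V)$ form five lines.
\item For general $u\in V$, the scheme $Z(u)$ is a smooth elliptic quintic
meeting each of $l_1,\dots,l_5$ in three distinct points.
\item For a general line $l$, the restriction $V\to H^0(N(2)|_l)$ is an
isomorphism. In particular $\dim V=6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma_1,\dots,\sigma_5$ be the basis of $H^0(N(1))$ dual to
evaluation on $l_1,\dots,l_5$. A product $g\sigma$ lies in $V$ if and only if,
for each $i$, either $g|_{l_i}=0$ or $\sigma$ evaluates to zero on $l_i$.
A plane contains at most one of the lines. So the products in $V$ are the
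sections $g\sigma_i$ with $g|_{l_i}=0$.

(2) These products generate $\calf$. This is clear off the five lines. At a
point of $l_i$, choose $j\ne i$ such that $\sigma_j,\sigma_i$ is a local frame.
Then $\calf=\calo\sigma_j\oplus\cali_{l_i}\sigma_i$ locally, and the claim
follows.

By Bertini's theorem, $Z(u)$ is a smooth curve off the lines. Near $l_i$ write
$u=a\sigma_j+b\sigma_i$ with $b\in\cali_{l_i}$. The restriction $u|_{l_i}$ is a
general member of a base point free system of degree $3$, so it has three simple
zeros. The image of $u$ in the globally generated rank three bundle
$\calf|_{l_i}$ vanishes nowhere, so $db\neq0$ at these zeros. There $db$
vanishes on the tangent direction of $l_i$ and $da$ does not, so $Z(u)$ is
smooth. It is connected by Lemma~\ref{lem:bisecants} and elliptic by
adjunction.

(3) The target has dimension $6$, so it suffices to prove injectivity. Suppose
that $u\ne0$ vanishes on $l$. By (1), $u$ is not a product, so the map
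$u\wedge{-}:V\to H^0(\calo(4))$ has kernel $\C u$. Its image has dimension at
least $5$ and consists of quartics through $l_1,\dots,l_5,l$. By
Theorem~\ref{thm:todd}(1) it consists of all such quartics, and their base scheme
is the reduced union of the six lines. This base scheme would then contain the
connected quintic $Z(u)$, which is impossible.
\end{proof}

\subsection{The intersection of two duodecics}

\begin{proposition}\label{pro:curve}
For $i\ne j$, all irreducible components of $D_i\cap D_j$ have the same
numerical class on $W$.
\end{proposition}

\begin{proof}
We take $\{i,j\}=\{6,7\}$, fix $l_1,\dots,l_5$, and let $l_6,l_7$ vary.

\emph{Step 1: two Segre threefolds.}
Let $G^\circ\subset G$ be the open set of non-isotropic lines for which
Lemma~\ref{lem:V}(3) holds. For $l\in G^\circ$ we have
$V\cong H^0(\calo_l(2))\otimes\C^2$. Thus
\[
\Sigma_l=\{u\in\P(V):\ l\in B(u)\}
\]
is a Segre cubic threefold $\P^2\times\P^1\subset\P^5$. Its projection
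$p_l:\Sigma_l\to\P^2=\Sym^2l$ sends $u$ to the zero scheme of $u|_l$. Put
\[
J=\{(u,l_6,l_7)\in\P(V)\times G^\circ\times G^\circ:\
u\in\Sigma_{l_6}\cap\Sigma_{l_7}\}.
\]
The fiber $\Gamma=\Sigma_{l_6}\cap\Sigma_{l_7}$ of $J$ over $(l_6,l_7)$ is
nonempty, and all its components have dimension at least $1$.

Let $J^\circ\subset J$ be the open part where $u$ is as in
Lemma~\ref{lem:V}(2). A point of $J^\circ$ is given by $u$ and two effective
divisors $\xi_6,\xi_7$ of degree two on the elliptic curve $Z(u)$, subject to
open conditions. So $J^\circ$ is irreducible of dimension $5+2+2=9$.

The rest of $J$ has dimension at most $8$. Indeed, sections which are not
products contribute at most $4+2+2$, by Lemma~\ref{lem:bisecants}. For a product
we have $B(u)\ne G$, so products contribute at most $1+3+3$, by
Lemma~\ref{lem:V}(1). Since $\dim(G\times G)=8$, the general fiber $\Gamma$ is
a curve. Moreover, any prescribed dense open subset of $J^\circ$ contains all but
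finitely many points of the general fiber.

The total space $\Sigma\subset\P(V)\times G^\circ$ of the Segre threefolds is
smooth and irreducible, and it dominates $\P(V)$. By generic smoothness, the
scheme $J=\Sigma\times_{\P(V)}\Sigma$ is smooth at a general point of $J^\circ$,
and so is its projection to $G^\circ\times G^\circ$. Hence $\Sigma_{l_6}$ and
$\Sigma_{l_7}$ meet generically transversally. Let $a,b$ be the hyperplane
classes of the factors of $\Sigma_{l_7}=\P^2\times\P^1$. Then the reduced curve
$\Gamma$ has class $3(a+b)^2$, so
\begin{equation}\label{eq:six}
\Gamma\cdot p_{l_7}^*\calo(1)=3a(a+b)^2=6 .
\end{equation}

\emph{Step 2: the residual point.}
Take a general point $(u,\xi_6,\xi_7)$ of $J^\circ$ and put $Z=Z(u)$. Let
$\Delta$ be the sum of the $15$ points of $Z$ on $l_1,\dots,l_5$. Since
$\calo_Z(4)$ has degree $20$, there is a unique point $x\in Z$ with
\[
\calo_Z(4)\cong\calo_Z(\Delta+\xi_6+\xi_7+x).
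\]
It depends rationally on the point of $J^\circ$. The four points of
$\xi_6+\xi_7$ are general on $Z$, so $x$ lies on none of the seven lines.

A quartic containing $l_1,\dots,l_6$ and $\xi_7$ vanishes on
$\Delta+\xi_6+\xi_7$, hence also at $x$. This says that $\varphi(x)$ lies on
the chord of $R$ spanned by $\varphi(\xi_7)$. So $x\in D_7$ and
$\kappa_7(x)=\xi_7$. By symmetry $x\in D_6$ and $\kappa_6(x)=\xi_6$. We obtain
a rational map $x:\Gamma\dashrightarrow D_6\cap D_7$ with
$\kappa_i\circ x=p_{l_i}$ for $i=6,7$.

\emph{Step 3: the image is the whole intersection.}
Let $\Gamma'$ be the union of the components of $\Gamma$ not contracted by
$p_{l_7}$. We claim that $x$ is generically injective on $\Gamma'$. Suppose that
$u\neq u'$ have the same image. Then they have the same $\xi_6$ and the same
$\xi_7$, so the line joining them lies in $\Gamma$ and is contracted by
$p_{l_7}$. Only finitely many points of $\Gamma'$ lie on contracted components,
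which proves the claim.

Let $C$ be the closure of $x(\Gamma')$, with its reduced structure. By
\eqref{eq:six} and \eqref{eq:numbers},
\[
A_7\cdot C=2\cdot6=A_7\cdot D_6\cdot D_7 .
\]
The divisors $D_6$ and $D_7$ are prime and distinct, so $D_6\cdot D_7-C$ is an
effective $1$-cycle on $D_7$. Since $A_7$ is ample on $D_7$, this cycle is zero.

\emph{Step 4: conjugacy.}
Apply the above to the geometric generic point of $G\times G$. Since $J^\circ$
is irreducible, the components of $\Gamma$ are Galois conjugate over
$\C(G\times G)$. The map $x$ is defined over this field, so by Step~3 the
components of $D_6\cap D_7$ are conjugate too. The classes $H$ and $E_i$ are
Galois invariant, so all components have the same intersection numbers with
them. This property is constructible in the seven lines, and hence holds for
general ones.
\end{proof}

\subsection{The nef threshold and the inequalities}

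\begin{proof}[Proof of Theorem \ref{thm:seven}]
A) We have $(tH-\E)\cdot D_6\cdot D_7=87t-366$, so $t\ge122/29$ is necessary.
As $H$ is nef, it remains to show that $P=122H-29\E$ is nef. We use the
identities
\begin{align}
20P&=29(D_1+\dots+D_7)+4H,\label{eq:first}\\
2P&=(4A_7-M_7)+3(D_1+\dots+D_6).\label{eq:second}
\end{align}
Let $\gamma\subset W$ be an irreducible curve. If it lies on no $D_i$, then
$P\cdot\gamma\ge0$ by \eqref{eq:first}. If it lies on exactly one, say $D_7$,
then $P\cdot\gamma\ge0$ by \eqref{eq:second} and
Proposition~\ref{pro:double}. If it lies on $D_i\cap D_j$, then by
Proposition~\ref{pro:curve} its class is proportional to $D_i\cdot D_j$, so
$P\cdot\gamma=0$.

B) We may take $i=7$. Let $S\ne D_7$ be the strict transform of the surface.
The cycle $S\cdot D_7$ is effective, so $P\cdot D_7\cdot S\ge0$. By
\eqref{eq:int},
\[
P\cdot D_7=[884;540^6,476]=4\,[221;135^6,119],
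\]
which gives the inequality.

C) Averaging B) over $i$, we get
$d\ge\frac{929}{221}\cdot\frac17\sum m_j$. Now $d>0$ and
\[
929/221=4.20361\ldots>4.20350\ldots=e_7 .\qedhere
\]
\end{proof}

\section{Waldschmidt constants}

Let $I_s$ be the ideal of $s$ general lines and $I_s^{(m)}$ its $m$-th symbolic
power. Write $\alpha$ for the least degree of a nonzero element of an ideal.
The Waldschmidt constant is $\alphahat(I_s)=\inf_m\alpha(I_s^{(m)})/m$.

\begin{corollary}\label{cor:wald}
A surface of degree $d$, possibly reducible or nonreduced, with multiplicities
$m_1,\dots,m_7$ along seven general lines satisfies $5d\ge3\sum m_i$. Equality
holds exactly for the sums $\sum a_iD_i$. In particular
\[
\alphahat(I_7)=\frac{21}5,
\]
and $\alpha(I_7^{(m)})=21m/5$ if and only if $20$ divides $m$.
\end{corollary}

\begin{proof}
Each $D_i$ gives equality. Every other irreducible surface gives strict
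inequality by Theorem~\ref{thm:seven}~C), since $e_7>21/5$. Degrees and
multiplicities are additive, so the first two claims follow. The multiplicities
of $\sum a_iD_i$ are all equal exactly when all $a_i$ equal the same integer
$a$. In that case the degree is $84a$ and the multiplicity is $20a$.
\end{proof}

The asymptotic resurgence $\rho_a(I)$ is the supremum of the ratios $m/r$ such
that $I^{(mt)}\not\subset I^{rt}$ for all large $t$.

\begin{corollary}
For seven general lines the following hold.
\begin{enumerate}
\item The system $\call_d(m^7)$ is non-special whenever $29d\ge122m+6$.
\item $\lim_{m\to\infty}\reg(I_7^{(m)})/m=122/29$.
\item $\rho_a(I_7)=25/21$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The hypothesis says that $(d+4)/(m+1)\ge122/29$. So $(d;m^7)-K_W$ is nef by
Theorem~\ref{thm:seven}~A) and big by \eqref{eq:first}. Apply
Kawamata--Viehweg vanishing.

(2) By \cite{CEL}, for an ideal sheaf $\cali$ on projective space,
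$\reg(\cali^m)/m$ tends to the least $t$ such that $tH-\E$ is nef on the blowup
of $\cali$. Here $I_7^{(m)}$ is the saturated ideal of $\cali^m$.

(3) For the ideal $I$ of a smooth subscheme,
$\alpha(I)/\alphahat(I)\le\rho_a(I)\le\reg(I)/\alphahat(I)$
\cite[Theorem 1.2]{GHVT}. By \cite{HH}, restriction of quartics to the seven
lines is bijective, so $\alpha(I_7)=\reg(I_7)=5$.
\end{proof}

Together with \cite{DHST,DHRST}, Corollary~\ref{cor:wald} gives the following
values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|c|c|c|c|c|}\hline
s&1&2&3&4&5&6&7\\ \hline
\alphahat(I_s)&1&2&2&\frac83&\frac{10}3&\frac{72}{19}&\frac{21}5\\ \hline
\end{array}
\]
If the conjecture of \cite{DHRST} for $s\ge8$ is true, this table contains every
case in which $\alphahat(I_s)<e_s$.

\end{document}
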